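\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\afsl}{\widehat{\mathfrak{sl}_2}}
\newcommand{\Ua}{\mathfrak{U}\mathfrak{a}}
\newcommand{\CL}{\mathfrak{c}}
\newcommand{\scrc}{\mathfrak{P}}
\newcommand{\nbar}{{\overline{n}}}

\begin{document}

\title[A short proof of the stability of CPL bases]{A short proof of the stability of the\\ Chari-Pressley-Loktev bases for $\sltwo[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raghavan, Ravinder and Viswanath showed that the Chari-Pressley-Loktev bases of the local Weyl modules of $\sltwo[t]$ stabilize inside the level~$1$ representations of $\afsl$. We deduce their theorem from a degree count in the Poincar\'e-Birkhoff-Witt theorem and one sign computation. The argument treats all weights and both level~$1$ representations at once.
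\end{abstract}

\maketitle

\section{Introduction}

The current algebra $\sltwo[t]$ has a finite-dimensional local Weyl module $W(n)$ for each integer $n\geq0$. Chari and Pressley \cite{CP} defined these modules and found monomial bases for them. By work of Chari and Loktev \cite{CL}, extended to all simply laced types by Fourier and Littelmann \cite{FL}, the $W(n)$ are Demazure modules in the level~$1$ representations of the affine Lie algebra $\afsl$. There they form two increasing chains, with $W(n)\subset W(n+2)$.

In \cite{RRV}, Raghavan, Ravinder and Viswanath normalized the monomial bases and named the result the CPL (Chari-Pressley-Loktev) bases. The CPL basis of $W(n)$ consists of vectors $\CL(n,k,\lambda)$, where $0\leq k\leq n$ and the partition $\lambda$ fits in an $(n-k)\times k$ box. Their main theorem states that
\[
\CL(n,k,\lambda)=\CL(n+2,k+1,\lambda)
\]
when $|\lambda|$ is small compared with the sides of the box. The bases therefore have direct limits, and these are bases of the level~$1$ representations. The analogue for $\mathfrak{sl}_{r+1}[t]$ was conjectured in \cite{RRV2} and proved by Ravinder \cite{R}.

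The proof in \cite{RRV} has three stages. For $n=2k$, the basis vector is computed in closed form, by means of a straightening formula involving sums over set partitions and permutations. The other weights are then reached with the translation operators of Frenkel and Kac \cite{FK}. Finally, odd $n$ is reduced to even $n$ by twisting with automorphisms of $\afsl$.

The purpose of this note is to give a proof that needs none of these stages. The point is that the basis vectors do not have to be computed in order to be compared. We write
\[
\CL(n,k,\lambda)=\iota_k(M_\lambda)\,u_{2k-n}.
\]
Here $u_{2k-n}$ is an extremal weight vector, $M_\lambda$ is a monomial in the enveloping algebra of a fixed Lie algebra $\mathfrak a$, and $\iota_k:\mathfrak a\to\afsl$ is a homomorphism. Now put $M_\lambda$ in Poincar\'e-Birkhoff-Witt (PBW) order. If $|\lambda|\leq n-k$, then for reasons of degree only the terms in the Cartan currents survive, and on those $\iota_k$ does not depend on $k$. Apart from the PBW theorem, we use only the basic properties of weights recalled in \S\ref{ss:level1}.

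Some ingredients have antecedents. The use of an $\sltwo$-triple in Proposition~\ref{p:weights}, and the commutation identity behind Lemma~\ref{l:sign}, are adapted from the appendix of \cite{RRV}, where the starting vector is the highest weight vector of the basic representation. We prove them for an arbitrary extremal vector, which is what makes the two reductions unnecessary. Keeping the Cartan part of a PBW expansion is the idea of the Harish-Chandra projection. Explicit straightening formulas for loop and current algebras go back to Garland \cite{G}; see also Chamberlin \cite{C}. Our hypothesis $|\lambda|\leq n-k$ is weaker than that of \cite{RRV}, but it is not new: it is the rank one case of the stability condition in \cite{R}.

Notation and the facts about weights are in \S\ref{s:notation}. The theorem is stated in \S\ref{s:result} and proved in \S\ref{s:proof}. The appendix, which the proof does not use, recovers the closed formula of \cite{RRV} for the stable vectors.

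\section{Notation and Preliminaries}\label{s:notation}

\subsection{The affine Lie algebra $\afsl$}
Let $x,h,y$ be the standard basis of $\sltwo$. In
$\afsl=\sltwo\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$
we write $x_j,h_j,y_j$ for $x\otimes t^j$, $h\otimes t^j$, $y\otimes t^j$. The element $c$ is central, $\operatorname{ad}d$ acts as $t\frac{\partial}{\partial t}$, the $x_j$ commute with one another, and so do the $y_j$. The remaining brackets are
\begin{equation}\label{e:brackets}
\begin{aligned}
[x_i,y_j]&=h_{i+j}+i\,\delta_{i,-j}\,c, &\qquad [h_i,x_j]&=2x_{i+j},\\
[h_i,h_j]&=2i\,\delta_{i,-j}\,c, & [h_i,y_j]&=-2y_{i+j}.
\end{aligned}
\end{equation}
Let $\varpi,\Lambda_0,\delta$ be the basis dual to the basis $h,c,d$ of the Cartan subalgebra. Then $x_j,h_j,y_j$ have weights $2\varpi+j\delta$, $j\delta$, $-2\varpi+j\delta$. The simple roots are $\alpha_0=\delta-2\varpi$ and $\alpha_1=2\varpi$, with coroots $c-h$ and $h$, and with reflections $s_0$ and $s_1$.

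We write $A^{(m)}$ for $A^m/m!$, $[z]$ for the integer part of $z$, and $\nbar\in\{0,1\}$ for the residue of an integer $n$ modulo $2$.

\subsection{The level $1$ representations}\label{ss:level1}
For $\ell\in\Z$, put
\[
\mu_\ell:=\Lambda_0+\ell\varpi-\tfrac{\ell^2}{4}\,\delta .
\]
The fundamental weights are $\Lambda_0=\mu_0$ and $\Lambda_1:=\mu_1$. For $p=0,1$, let $L(\Lambda_p)$ be the irreducible module of highest weight $\Lambda_p$, and fix a highest weight vector $v_{\Lambda_p}$. We use three standard properties \cite[\S9.2 and Proposition~10.1]{K}: the highest weight space is a line; all weights lie in $\Lambda_p-\Z_{\geq0}\alpha_0-\Z_{\geq0}\alpha_1$; and weight multiplicities are invariant under $s_0$ and $s_1$.

Let $L_\ell$ denote the $\mu_\ell$-weight space of $L(\Lambda_{\overline\ell})$.

\begin{proposition}\label{p:weights}
Each $L_\ell$ is a line, and every $u\in L_\ell$ satisfies
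\begin{gather}
h_j\,u=0\quad(j\geq1),\qquad\qquad y_j\,u=0\quad(j\geq\ell),\label{e:vanish}\\
y_{\ell+m}^{(m-r)}\,x_{-\ell-m}^{(m)}\,u=x_{-\ell-m}^{(r)}\,u\qquad(0\leq r\leq m).\label{e:sl2}
\end{gather}
\end{proposition}

\begin{proof}
The reflections fix $\delta$, and $s_1\mu_\ell=\mu_{-\ell}$, $s_0\mu_\ell=\mu_{2-\ell}$. So $\mu_\ell+i\delta$ has the same multiplicity in $L(\Lambda_{\overline\ell})$ as $\Lambda_{\overline\ell}+i\delta$, namely $1$ for $i=0$ and $0$ for $i>0$. This proves the first claim. It also proves \eqref{e:vanish}, because $h_ju$ and $y_ju$ have weights $\mu_\ell+j\delta$ and $\mu_{\ell-2}+(j-\ell+1)\delta$.

The elements $E=y_{\ell+m}$, $F=x_{-\ell-m}$ and $H=(\ell+m)c-h$ form an $\sltwo$-triple with $Eu=0$ and $Hu=mu$. Hence $EF^{(i)}u=(m-i+1)F^{(i-1)}u$ for $i\geq 1$. Using this for $i=m,m-1,\dots,r+1$ gives \eqref{e:sl2}.
\end{proof}

\subsection{Weyl modules inside the level $1$ representations}
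For $n\geq0$, following \cite[\S2.4]{RRV}, put
\begin{equation}\label{e:wn}
w_n:=\bigl(x_{-(n+\nbar)/2}\bigr)^{((n-\nbar)/2)}\,v_{\Lambda_\nbar}\ \in\ L(\Lambda_\nbar).
\end{equation}
The $\sltwo[t]$-submodule generated by $w_n$ is the local Weyl module $W(n)$ \cite{CL}. We will need only the formula \eqref{e:wn}.

\section{The main result}\label{s:result}

\subsection{The CPL basis elements}
For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, let $|\lambda|$ be the sum of its parts, and let $\lambda^!$ be the product of the factorials of the multiplicities of its non-zero parts. Let $\scrc$ be the set of triples $\xi=(n,k,\lambda)$ such that $0\leq k\leq n$ and $\lambda$ has at most $n-k$ non-zero parts, none exceeding $k$. If $\lambda$ has exactly $r$ non-zero parts, the CPL element of \cite[\S3.2]{RRV} is
\begin{equation}\label{e:cpl}
\CL(\xi):=\frac{(-1)^{[\frac n4]-[\frac{n-k}2]}}{\lambda^!}\;
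y_{k-\lambda_1}\cdots y_{k-\lambda_r}\;y_k^{(n-k-r)}\,w_n .
\end{equation}
For fixed $n$ these vectors form a basis of $W(n)$ \cite{CP,CL}, though we do not use this fact.

\subsection{The main theorem: stability of the CPL bases}
Define $\psi:\scrc\to\scrc$ by $\psi(n,k,\lambda)=(n+2,k+1,\lambda)$. In \cite{RRV}, a triple is called \emph{stable} if $|\lambda|\leq\min(n-k,\,k-\nbar)$. For stable triples, the following is their main theorem \cite[Theorem~6]{RRV}.

\begin{theorem}\label{t:main}
If $\xi=(n,k,\lambda)\in\scrc$ and $|\lambda|\leq n-k$, then
\[
\CL(\xi)=\CL(\psi(\xi))\qquad\text{in }L(\Lambda_\nbar).
\]
In particular, this holds for every stable $\xi$.
\end{theorem}

\section{Proof of the main theorem}\label{s:proof}

\subsection{The key lemma}
Let $q$ be an indeterminate, and let $\mathfrak a$ be the Lie subalgebra of $\sltwo\otimes\C[q]$ with basis
\[
X_a=x\otimes q^a\quad(a\geq0),\qquad H_a=h\otimes q^a\quad(a\geq1),\qquad Y_a=y\otimes q^a\quad(a\geq1).
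\]
For every $k\in\Z$, the assignment
\[
\iota_k:\qquad X_a\mapsto x_{-k-a},\qquad H_a\mapsto h_{-a},\qquad Y_a\mapsto y_{k-a}
\]
is a Lie algebra homomorphism $\mathfrak a\to\afsl$. Indeed, the central terms in \eqref{e:brackets} do not arise, because $a+b>0$ in each of the brackets $[X_a,Y_b]$ and $[H_a,H_b]$. We extend $\iota_k$ to the enveloping algebra $\Ua$. For a partition $\lambda$ with $r\geq0$ non-zero parts, put
\[
M_\lambda:=\frac1{\lambda^!}\,Y_{\lambda_1}\cdots Y_{\lambda_r}\,X_0^{(r)}\ \in\ \Ua .
\]

\begin{lemma}\label{l:pbw}
There is a polynomial $f_\lambda$, depending only on $\lambda$, such that
\[
M_\lambda\ \in\ f_\lambda(H_1,H_2,\dots)+\sum_{a=1}^{|\lambda|}(\Ua)\,Y_a .
\]
\end{lemma}

\begin{proof}
The algebra $\Ua$ is graded by degree in $q$ and by $h$-weight, and $M_\lambda$ has degree $|\lambda|$ and weight $0$. By the PBW theorem, $M_\lambda$ is a linear combination of monomials of this degree and weight, with the $X$'s on the left, the $H$'s in the middle and the $Y$'s on the right. A monomial containing a $Y$ ends in some $Y_a$, and $a\leq|\lambda|$ by degree. A monomial containing no $Y$ contains no $X$, by weight.
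\end{proof}

\subsection{Extremal weight vectors}
For $m\geq0$, the operator $x_{-\ell-m}^{(m)}$ maps $L_\ell$ to $L_{\ell+2m}$, since $\mu_\ell+m\bigl(2\varpi-(\ell+m)\delta\bigr)=\mu_{\ell+2m}$. By \eqref{e:sl2} with $m=1$ and $r=0$, the map of lines $x_{-\ell-1}:L_\ell\to L_{\ell+2}$ is invertible, with inverse $y_{\ell+1}$. So there are unique vectors $u_\ell\in L_\ell$, for $\ell\in\Z$, such that
\begin{equation}\label{e:u}
u_0=v_{\Lambda_0},\qquad u_1=v_{\Lambda_1},\qquad
x_{-\ell-1}\,u_\ell=u_{\ell+2},\qquad y_{\ell+1}\,u_{\ell+2}=u_\ell .
\end{equation}

\begin{lemma}\label{l:sign}
For all $\ell\in\Z$ and $m\geq0$, we have $x_{-\ell-m}^{(m)}\,u_\ell=(-1)^{[\frac m2]}\,u_{\ell+2m}$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $\ell$ at once. The case $m=0$ is trivial, and $m=1$ is \eqref{e:u}. Let $m\geq2$, and put $k=\ell+m$ and $j=\ell+2m-1$. Since $[y_j,x_{-k}]=-h_{m-1}$ and $[h_{m-1},x_{-k}]=2x_{-\ell-1}$, we have
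\[
y_j\,x_{-k}^{(m)}=x_{-k}^{(m)}\,y_j-x_{-k}^{(m-1)}\,h_{m-1}-x_{-k}^{(m-2)}\,x_{-\ell-1}.
\]
The first two terms on the right kill $u_\ell$, by \eqref{e:vanish}. From \eqref{e:u} and the induction hypothesis for the pair $(\ell+2,m-2)$, we get
\[
y_j\,x_{-k}^{(m)}\,u_\ell=-x_{-k}^{(m-2)}\,u_{\ell+2}
=(-1)^{[\frac m2]}\,u_{\ell+2m-2}=(-1)^{[\frac m2]}\,y_j\,u_{\ell+2m}.
\]
As $y_j$ is injective on $L_{\ell+2m}$, the lemma follows.
\end{proof}

\subsection{The proof for all $n$ and $k$}
Let $\xi=(n,k,\lambda)\in\scrc$, where $\lambda$ has $r$ non-zero parts. Put $m=n-k$ and $\ell=2k-n$, so that $\ell+m=k$ and $\ell+2m=n$. Lemma~\ref{l:sign}, for the pairs $(\nbar,\frac{n-\nbar}2)$ and $(\ell,m)$, gives
\[
w_n=(-1)^{[\frac n4]}\,u_n\qquad\text{and}\qquad x_{-k}^{(m)}\,u_\ell=(-1)^{[\frac m2]}\,u_n .
\]
Thus $(-1)^{[\frac n4]-[\frac m2]}\,w_n=x_{-k}^{(m)}\,u_\ell$. We substitute this in \eqref{e:cpl} and apply \eqref{e:sl2}:
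\begin{equation}\label{e:iota}
\CL(\xi)=\frac1{\lambda^!}\,y_{k-\lambda_1}\cdots y_{k-\lambda_r}\,x_{-k}^{(r)}\,u_\ell=\iota_k(M_\lambda)\,u_\ell .
\end{equation}
Now assume that $|\lambda|\leq m$. For $a\leq|\lambda|$ we have $k-a\geq\ell$, so $\iota_k(Y_a)=y_{k-a}$ kills $u_\ell$ by \eqref{e:vanish}. Lemma~\ref{l:pbw} then yields
\begin{equation}\label{e:stable}
\CL(n,k,\lambda)=f_\lambda(h_{-1},h_{-2},\dots)\,u_{2k-n}\qquad\text{whenever }|\lambda|\leq n-k .
\end{equation}
The map $\psi$ preserves $\lambda$ and $2k-n$, and it increases $n-k$. So \eqref{e:stable} applies to both $\xi$ and $\psi(\xi)$, with the same right hand side. Theorem~\ref{t:main} is proved.\qed

\begin{example}
For $\lambda=(2,1)$, the PBW expansion is
\[
M_\lambda=H_1H_2+H_3+\bigl(X_0^{(2)}Y_2-X_0H_2-X_2\bigr)Y_1-(X_0H_1+X_1)Y_2-2X_0Y_3 .
\]
Hence $\CL(2k,k,\lambda)=(h_{-1}h_{-2}+h_{-3})\,v_{\Lambda_0}$ for all $k\geq3$. For $k=2$ the last term also contributes, and adds $-2x_{-2}y_{-1}v_{\Lambda_0}$. This accounts for the failure of stability in \cite[Example~1]{RRV}.
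\end{example}

\section*{Appendix}

The proof did not require knowing $f_\lambda$, but this polynomial is easy to identify. Let $\mathsf p_a$ and $\mathsf m_\lambda$ denote the power sum and monomial symmetric functions. Their appearance in the straightening formulas for $\sltwo[t]$ is known; see \cite{C} and \cite[\S4]{CR}.

\begin{proposition}
We have $f_\lambda(-\mathsf p_1,-\mathsf p_2,\dots)=\mathsf m_\lambda$.
\end{proposition}

\begin{proof}
Given $z=(z_1,\dots,z_N)\in\C^N$, let $\mathfrak a$ act on $(\C^2)^{\otimes N}$, with $q$ evaluated at $z_i$ in the $i$th factor. For $S\subseteq\{1,\dots,N\}$, let $e_S$ be the pure tensor having $\binom10$ in the positions in $S$ and $\binom01$ elsewhere. Then
\[
X_0^{(r)}e_\emptyset=\sum_{|S|=r}e_S,\qquad
Y_a\,e_S=\sum_{i\in S}z_i^a\,e_{S\setminus\{i\}},\qquad
H_a\,e_\emptyset=-\mathsf p_a(z)\,e_\emptyset .
\]
The first two formulas give $M_\lambda e_\emptyset=\mathsf m_\lambda(z)\,e_\emptyset$. Since $Y_ae_\emptyset=0$, the third formula and Lemma~\ref{l:pbw} give $M_\lambda e_\emptyset=f_\lambda(-\mathsf p_1(z),-\mathsf p_2(z),\dots)\,e_\emptyset$. As $N$ and $z$ are arbitrary, the result follows.
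\end{proof}

The classical expansion of $\mathsf m_\lambda$ in power sums \cite{D} is
\[
\lambda^!\,\mathsf m_\lambda=\sum_{\mathcal B}\ \prod_{B\in\mathcal B}(-1)^{|B|-1}\,(|B|-1)!\;\mathsf p_{\lambda(B)},
\qquad \lambda(B):=\sum_{i\in B}\lambda_i,
\]
where $\mathcal B$ runs over the set partitions of $\{1,\dots,r\}$. Replacing $\mathsf p_a$ by $-h_{-a}$ turns \eqref{e:stable}, for $n=2k$, into the closed formula of \cite[Theorem~10]{RRV}.

\begin{thebibliography}{99}

\bibitem{C} S.~Chamberlin, \emph{Integral bases for the universal enveloping algebras of map algebras}, J. Algebra \textbf{377} (2013), 232--249; arXiv:1107.1249.

\bibitem{CR} S.~Chamberlin and A.~Rafizadeh, \emph{A Newton-Girard formula for monomial symmetric polynomials}, arXiv:1811.06491.

\bibitem{CL} V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. \textbf{207} (2006), 928--960.

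\bibitem{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{D} P.~Doubilet, \emph{On the foundations of combinatorial theory. VII: Symmetric functions through the theory of distribution and occupancy}, Studies in Appl. Math. \textbf{51} (1972), 377--396.

\bibitem{FL} G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007), 566--593.

\bibitem{FK} I.~B.~Frenkel and V.~G.~Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980), 23--66.

\bibitem{G} H.~Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978), 480--551.

\bibitem{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

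\bibitem{RRV} K.~N.~Raghavan, B.~Ravinder and S.~Viswanath, \emph{Stability of the Chari-Pressley-Loktev bases for local Weyl modules of $\sltwo[t]$}, Algebr. Represent. Theory \textbf{18} (2015), 613--632; arXiv:1407.0789. Numbering follows the arXiv version.

\bibitem{RRV2} K.~N.~Raghavan, B.~Ravinder and S.~Viswanath, \emph{On Chari-Loktev bases for local Weyl modules in type $A$}, arXiv:1606.01191.

\bibitem{R} B.~Ravinder, \emph{Stability of the Chari-Loktev bases for local Weyl modules of $\mathfrak{sl}_{r+1}[t]$}, arXiv:1612.01484.

\end{thebibliography}

\end{document}
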